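\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\XX}{\mathfrak{X}^1_2(M)}

\title[Entropy of flows with two-dimensional center]{A covering argument for the entropy of partially hyperbolic flows with two-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rold\'an, Saghin and Yang proved that the topological entropy of a $C^1$ partially hyperbolic flow with two-dimensional center equals the larger of its stable and unstable volume growths, that it is upper semicontinuous, and that the flow is entropy expansive if it has no fixed points. We derive all these results from one elementary count, in which each orbit segment is cut at the time when its center Jacobian is largest. The count uses neither invariant measures nor fake foliations. We also observe that the hypothesis on fixed points always holds.
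\end{abstract}

\maketitle

\section{Statements and results}

The entropy of a $C^1$ system need not vary upper semicontinuously, either with the system or with the invariant measure. Since the work of Bowen \cite{Bowen}, the usual way to exclude such jumps has been to show that no entropy is carried by orbits which stay close to one another.

For partially hyperbolic diffeomorphisms this depends on the center bundle. Entropy expansiveness holds if the center has a dominated splitting into lines \cite{DFPV}, and more generally away from homoclinic tangencies \cite{LVY}. Cao and Yang \cite{CY} treated center exponents of one sign. A second line of work compares the entropy with the growth of volume \cite{HSX,SX,Saghin,HHW,YZ}. Rold\'an, Saghin and Yang \cite{RSY} obtained results of both kinds for flows with two-dimensional center, where the center need not split and exponents of both signs may occur. Our goal is a short common proof of their two positive theorems. Their counterexamples are not revisited here.

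We first fix the terminology. Let $M$ be a closed Riemannian manifold of dimension $q$. A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if there is an invariant splitting $TM=E^s\oplus E^c\oplus E^u$ such that $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and both $E^s\oplus E^{cu}$ and $E^{cs}\oplus E^u$ are dominated. Here $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. As in \cite{RSY}, at most one of $E^s,E^u$ may be trivial. We write $\XX$ for the space of $C^1$ vector fields $X$ whose flow $\phi=\phi^X$ preserves such a splitting for $\phi_1$, with $\dim E^c=2$. The entropies of $\phi$ are those of $\phi_1$.

Let $W^u_r(x)$ be the closed disc of radius $r$ about $x$ in its unstable leaf, for the leaf distance $d_u$. The \emph{unstable volume growth} is
\[
\chi_u(\phi)=\limsup_{t\to\infty}\frac1t\log\sup_{x\in M}\vol\phi_t(W^u_r(x)),
\]
and $\chi_s(\phi)$ is the same quantity for the reversed flow. A leaf reduced to a point has volume one. These numbers do not depend on $r$. Since $D\phi_t$ is bounded for $|t|\le1$, they may be computed along integer times.

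The first statement is the main theorem of \cite{RSY}.

\begin{maintheorem}\label{t:top}
Let $X\in\XX$ generate the flow $\phi$.
\begin{enumerate}
\item $\htop(\phi)=\max\{\chi_u(\phi),\chi_s(\phi)\}$.
\item The function $Y\mapsto\htop(\phi^Y)$ on $\XX$ is upper semicontinuous at $X$.
\item Suppose that the center Lyapunov exponents of the $\phi_1$-invariant measures are all nonpositive, or all nonnegative. Then $\htop$ is upper semicontinuous at $\phi_1$ in the space of $C^1$ diffeomorphisms.
\end{enumerate}
\end{maintheorem}

A diffeomorphism $f$ is \emph{entropy expansive} if, for some $r>0$, all the sets
\[
B_\infty(x,r)=\{y: d(f^kx,f^ky)\le r\text{ for all }k\in\mathbb Z\}
\]
have zero topological entropy.

\begin{maintheorem}\label{t:exp}
For every $X\in\XX$ the map $\phi_1$ is entropy expansive, and $h_\mu(\phi)$ is an upper semicontinuous function of the invariant probability $\mu$.
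\end{maintheorem}

In \cite{RSY} this is proved for flows without fixed points, and Question 2 there asks what happens in their presence. That case does not occur.

\begin{lemma}\label{l:nosing}
If $X\in\XX$, then $X(x)\in E^c(x)\setminus\{0\}$ for all $x\in M$.
\end{lemma}

The inclusion $X\in E^c$ is known, see \cite{AAS}. The nonvanishing is a version of a familiar fact about singular hyperbolic sets \cite{MPP}: they meet the strong stable manifold of a singularity only at that singularity. It matters here that the whole manifold is partially hyperbolic.

Let us compare the proofs. In \cite{RSY}, Theorem \ref{t:top} comes from the variational principle, a semicontinuity lemma for volume growth, and Saghin's inequality \cite{Saghin} between metric entropy, volume growth and Lyapunov exponents. That inequality rests in turn on ergodic theorems, Katok's entropy formula and fake foliations. Theorem \ref{t:exp} has a separate proof, in flow charts on fake center leaves.

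We replace all of this by one observation. Cut an orbit segment at the point where the accumulated center Jacobian is largest. Seen from this point, center area does not grow in either time direction. The center is a plane containing the invariant vector $X$, so center vectors grow at most linearly. Up to a subexponential factor, the future of the point is therefore counted by unstable discs and its past by stable discs. On $M$ this gives the entropy formula. On a Bowen ball only boundedly many discs are needed, and it gives entropy expansiveness.

Several ingredients have antecedents. Combining unstable discs with an exponentially small center-stable scale is the idea of \cite{Saghin}, which follows Przytycki, Newhouse and Kozlovski. A polynomial bound for the shear along the flow appears in the proof of expansiveness in \cite{RSY}. Cutting at an extremum of a Birkhoff sum is in the spirit of Pliss's lemma and of the decompositions of \cite{CT}. The lower bound for the entropy is known \cite{SX}, and the passage from local entropy to semicontinuity is Bowen's, as used in \cite{LVY}; we include both short arguments.

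Section \ref{s:cover} contains a covering estimate for partially hyperbolic diffeomorphisms. In Section \ref{s:flow} we apply it to flows and obtain Theorem \ref{t:top}(1) and Theorem \ref{t:exp}. Section \ref{s:usc} gives the rest of Theorem \ref{t:top}.

\section{Covering by unstable discs}\label{s:cover}

In this section $f$ is any $C^1$ partially hyperbolic diffeomorphism. Put
\[
d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky),
\]
and let $B_n(x,\delta)$ and $\diam_n$ denote closed balls and diameters for $d_n$. Let $N_n(A,\delta)=N_n^f(A,\delta)$ be the least number of sets with $\diam_n<\delta$ needed to cover $A$. The entropy of $A$ is $\lim_{\delta\to0}\limsup_n\frac1n\log N_n(A,\delta)$, and we define the local entropy by
\[
h^*(f,r)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\sup\{N_n(A,\delta):\diam_nA\le2r\}.
\]
If $h^*(f,r)=0$, then $f$ is entropy expansive with constant $r$.

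We use the following standard facts \cite{HPS}. Partial hyperbolicity is $C^1$ open, and the splitting is continuous in the point and in the map. In the exponential chart at $y$, the local unstable leaf is the graph of a $C^1$ map $h_y$ from a ball of $E^u(y)$ to $E^{cs}(y)$, with $h_y(0)=0$. Its slope is as small as we wish on a small enough ball, uniformly in $y$ and for all maps close enough to $f$. In particular, unstable discs of a given radius have volume bounded away from $0$ and $\infty$. Also, we can fix $0<r\le1$ such that, on unstable leaves,
\begin{equation}\label{e:r}
d_u(x,y)\le 8r\|Df\|\quad\Longrightarrow\quad d_u(x,y)\le2d(x,y),
\end{equation}
and likewise for $f^{-1}$ on stable leaves. We call such an $r$ \emph{admissible}. One value of $r$ is admissible on a whole $C^1$ neighborhood of $f$. Set
\[
V^u_n=\sup_{y}\vol f^n(W^u_{2r}(y)),\qquad V^s_n=\sup_{y}\vol f^{-n}(W^s_{2r}(y)).
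\]

\begin{lemma}\label{l:disc}
If $A\subset W^u_{2r}(y)$ and $\diam_nA\le4r$, then $f^nA$ has $d_u$-diameter at most $8r$.
\end{lemma}

\begin{proof}
Let $w,w'\in A$, so that $d_u(w,w')\le8r$. If $k<n$ and $d_u(f^kw,f^kw')\le8r$, then \eqref{e:r} applies to the next iterates and gives
\[
d_u(f^{k+1}w,f^{k+1}w')\le2d(f^{k+1}w,f^{k+1}w')\le8r.\qedhere
\]
\end{proof}

The bundle $E^{cs}$ may fail to be integrable, but curves tangent to it will suffice.

\begin{lemma}\label{l:path}
There is $K\ge1$ such that, whenever $d(z,y)\le1/K$, some $C^1$ path tangent to $E^{cs}$ and of length at most $Kd(z,y)$ joins $z$ to $W^u_r(y)$.
\end{lemma}

\begin{proof}
Write the points of the exponential chart at $y$ as $(a,b)\in E^{cs}(y)\times E^u(y)$, and replace $a$ by $a-h_y(b)$. On a small ball of radius independent of $y$, these coordinates have uniformly bounded distortion and $\{a=0\}\subset W^u_r(y)$. Moreover, $E^{cs}$ at $(a,b)$ is the graph of a linear map $P(a,b)\colon E^{cs}(y)\to E^u(y)$, continuous in $(a,b)$, with $\|P\|\le1$.

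Let $z=(a_0,b_0)$ and $a(t)=(1-t)a_0$. By Peano's theorem the problem
\[
b'(t)=-P(a(t),b(t))\,a_0,\qquad b(0)=b_0
\]
has a solution. Since $|b'|\le|a_0|$, it extends to $[0,1]$ inside the chart if $z$ is close enough to $y$. The path $(a(t),b(t))$ is tangent to $E^{cs}$, has length at most $2|a_0|$ in the chart, and ends on $\{a=0\}$.
\end{proof}

For $0<\delta\le r$ and $L\ge1$, consider the set
\[
G_n(f,\delta,L)=\{z:\ \|Df^k|_{E^{cs}(x)}\|\le L\text{ for all }x\in B_n(z,\delta),\ 0\le k\le n\}.
\]
From now on $C$ denotes constants that may depend on $f$, $r$, $\delta$ and, later, $\vep$. They never depend on $n$, $L$ or the set being covered.

\begin{proposition}\label{p:cover}
Every $A\subset G_n(f,\delta,L)$ satisfies $N_n(A,5\delta)\le CL^qV^u_n$. If in addition $\diam_nA\le2r$, then $N_n(A,5\delta)\le CL^q$.
\end{proposition}

\begin{proof}
{\bf Moving to unstable discs.} Choose a $\delta/(2KL)$-dense set $F\subset M$ with $\#F\le CL^q$. By Lemma \ref{l:path}, each $z\in A$ is joined to a point $w(z)\in W^u_r(y)$, for some $y\in F$, by a path tangent to $E^{cs}$ of length at most $\delta/(2L)$. If an initial piece of this path lies in $B_n(z,\delta)$, its images under $f^k$, $0\le k\le n$, have length at most $\delta/2$. So the path never reaches $d_n$-distance $\delta$ from $z$, and $d_n(z,w(z))\le\delta$. Let $A_y\subset W^u_r(y)$ be the set of endpoints assigned to $y$.

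{\bf Counting in a disc.} Let $C_0\ge1$ be a common Lipschitz constant for the maps $f^{-k}$, $k\ge0$, in the distance $d_u$, and put $\tau=\delta/C_0$. Take a maximal $\tau$-separated subset $S_y$ of $f^nA_y$ for $d_u$. Every point of $A_y$ is within $d_n$-distance $\delta$ of $f^{-n}S_y$. Hence the balls $B_n(f^{-n}s,2\delta)$, with $s\in S_y$ and $y\in F$, cover $A$.

The discs $W^u_{\tau/3}(s)$, $s\in S_y$, are disjoint, have volume at least $1/C$, and lie in $f^n(W^u_{2r}(y))$. Thus $\#S_y\le CV^u_n$. If $\diam_nA\le2r$, then $\diam_nA_y\le2r+2\delta\le4r$. By Lemma \ref{l:disc} these discs then lie in one unstable disc of radius $9r$, so $\#S_y\le C$.
\end{proof}

\section{Volume growth and entropy expansiveness}\label{s:flow}

In this section $X\in\XX$ and $f=\phi_1$. The flow enters through the identity $D\phi_t\,X=X\circ\phi_t$.

\subsection{The center bundle}

\begin{proof}[Proof of Lemma \ref{l:nosing}]
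The component $X^s$ of $X$ in $E^s$ is bounded and invariant. Therefore $X^s(x)=Df^nX^s(f^{-n}x)\to0$, that is, $X^s=0$. In the same way $X^u=0$, so $X$ takes values in $E^c$.

Suppose that $X(\sigma)=0$. In a chart, $DX(\sigma)v=\lim_{t\to0}X(\sigma+tv)/t$, which belongs to $E^c(\sigma)$ by continuity of $E^c$. As $Df(\sigma)=e^{DX(\sigma)}$, we get $Df(\sigma)v-v\in E^c(\sigma)$ for every $v$. Take $v\ne0$ in $E^s(\sigma)$ or in $E^u(\sigma)$. By invariance of the splitting $Df(\sigma)v=v$, which contradicts the contraction or the expansion.
\end{proof}

For $j\in\mathbb Z$ let $J_j(x)$ be the factor by which $Df^j$ multiplies area on the plane $E^c(x)$. The next lemma is the only place where $\dim E^c=2$ is used.

\begin{lemma}\label{l:shear}
There is $C_1\ge1$ such that, for all $x\in M$ and $k\ge0$,
\[
\|Df^k|_{E^{cs}(x)}\|\le C_1\sum_{j=0}^kJ_j(x),\qquad
\|Df^{-k}|_{E^{cu}(x)}\|\le C_1\sum_{j=0}^kJ_{-j}(x).
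\]
\end{lemma}

\begin{proof}
It suffices to prove the first inequality; the second is the first for $-X$. Since $E^s$ is contracted, its angle with $E^c$ is bounded below, and $J_0=1$, we need only consider a unit vector $v\in E^c(x)$. Write
\[
Df^jv=t_jX(f^jx)+w_j,\qquad w_j\perp X(f^jx).
\]
By Lemma \ref{l:nosing}, $|X|$ is bounded away from $0$ and $\infty$. The parallelogram spanned by $Df^jv$ and $X(f^jx)$ has area
\[
|w_j|\,|X(f^jx)|=J_j(x)\,|w_0|\,|X(x)|,
\]
so $|w_j|\le CJ_j(x)$. Next, $Df\,w_j=(t_{j+1}-t_j)X(f^{j+1}x)+w_{j+1}$ is an orthogonal decomposition, so $|t_{j+1}-t_j|\le C|w_j|$. Since $|t_0|\le C$, summing over $j$ gives the bound.
\end{proof}

\subsection{Cutting the orbits}

Put $\chi=\max\{\chi_u(\phi),\chi_s(\phi)\}$.

\begin{proposition}\label{p:main}
For every admissible $r$ we have $h^*(f,r)=0$ and $\htop(f)\le\chi$.
\end{proposition}

\begin{proof}
Fix $\vep>0$. Let $\delta\le r$ be so small that $\log J_1$ and $\log J_{-1}$ vary by at most $\vep$ between points at distance at most $\delta$. Given $n$, put $L=C_1(n+1)e^{\vep n}$.

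{\bf The cut.} For $x\in M$ choose $m=m(x)\in\{0,\dots,n\}$ which maximizes $J_m(x)$, and let $z=f^mx$. Then
\[
J_j(z)=J_{m+j}(x)/J_m(x)\le1\qquad\text{for }-m\le j\le n-m.
\]
By the choice of $\delta$, every $y\in B_{n-m}(z,\delta)$ satisfies $J_j(y)\le e^{\vep n}$ for $0\le j\le n-m$. The same holds backwards, for $m$ iterates of $f^{-1}$. Lemma \ref{l:shear} gives
\begin{equation}\label{e:cut}
z\in G_m(f^{-1},\delta,L)\cap G_{n-m}(f,\delta,L).
\end{equation}

{\bf The count.} For $A\subset M$ let $Z_m=f^m\{x\in A:m(x)=m\}$. Intersecting a cover of $Z_m$ for the past with a cover for the future, and pulling back by $f^m$, we obtain
\[
N_n(A,5\delta)\le\sum_{m=0}^nN^{f^{-1}}_m(Z_m,5\delta)\,N^f_{n-m}(Z_m,5\delta).
\]
By \eqref{e:cut}, Proposition \ref{p:cover} applies to both factors. For $A=M$ it gives
\[
N_n(M,5\delta)\le CL^{2q}\sum_{m=0}^nV^s_mV^u_{n-m}\le C(n+1)L^{2q}e^{(\chi+\vep)n}.
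\]
If $\diam_nA\le2r$, then $Z_m$ has diameter at most $2r$ in both Bowen distances involved, and it gives
\[
N_n(A,5\delta)\le C(n+1)L^{2q}.
\]
These bounds hold for all small $\delta$. Hence $\htop(f)\le\chi+(2q+1)\vep$ and $h^*(f,r)\le2q\vep$, where $\vep$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}(1)]
It remains to show that $\chi\le\htop(f)$. Cover $M$ by $N_n(M,r)$ sets $U$ with $\diam_nU<r$. By Lemma \ref{l:disc}, each $f^n(U\cap W^u_{2r}(y))$ lies in an unstable disc of radius $8r$. So $V^u_n\le CN_n(M,r)$, and $\chi_u(\phi)\le\htop(f)$. Similarly $\chi_s(\phi)\le\htop(f^{-1})=\htop(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Proposition \ref{p:main} shows that $f$ is entropy expansive with constant $r$. The second assertion is the usual consequence. By \cite[Theorem 3.5]{Bowen}, $h_\nu(f)=h_\nu(f,\mathcal P)$ for every invariant probability $\nu$ and every finite Borel partition $\mathcal P$ of diameter less than $r$. If the boundaries of $\mathcal P$ are $\mu$-null, then $h_\nu(f,\mathcal P)=\inf_n\frac1nH_\nu(\bigvee_{k<n}f^{-k}\mathcal P)$ is an infimum of functions of $\nu$ which are continuous at $\mu$.
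\end{proof}

\section{Upper semicontinuity of the topological entropy}\label{s:usc}

Let $X\in\XX$ and $f=\phi_1$, and let $r$ be admissible on a $C^1$ neighborhood of $f$. For $g$ in this neighborhood, the sequence $N_n^g(M,r)$ is submultiplicative, so
\[
h(g,r):=\lim_{n\to\infty}\frac1n\log N^g_n(M,r)=\inf_{n\ge1}\frac1n\log N^g_n(M,r).
\]
For fixed $n$, a finite cover by sets with $\diam_n<r$ keeps this property when the map is perturbed. Therefore $h(\cdot,r)$ is upper semicontinuous. Covering first at scale $r$ and then at scale $\delta$ gives $\htop(g)\le h(g,r)+h^*(g,r)$. Since $h(f,r)\le\htop(f)$, we conclude that
\begin{equation}\label{e:usc}
\limsup_{i\to\infty}\htop(g_i)\le\htop(f)+\limsup_{i\to\infty}h^*(g_i,r)
\end{equation}
whenever $g_i\to f$ in the $C^1$ topology.

\begin{proof}[Proof of Theorem \ref{t:top}(2)]
If $Y_i\to X$ in $\XX$, then $g_i=\phi^{Y_i}_1\to f$ in the $C^1$ topology. By Proposition \ref{p:main}, $h^*(g_i,r)=0$ for large $i$. Now apply \eqref{e:usc}.
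\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}(3)]
Passing to inverses if necessary, assume that the center exponents are nonpositive. We restate this hypothesis using the semi-uniform subadditive ergodic theorem \cite{Schreiber,SS}: for continuous functions $a_n$ on $M$ with $a_{n+m}\le a_n+a_m\circ f^n$,
\[
\lim_{n\to\infty}\frac1n\max_Ma_n=\sup_{\mu\text{ ergodic}}\ \lim_{n\to\infty}\frac1n\int a_n\,d\mu.
\]
For $a_n=\log\|Df^n|_{E^{cs}}\|$ the right side is at most $0$. So, given $\vep>0$, there is $p\ge1$ with $\|Df^p|_{E^{cs}}\|<e^{\vep p}$ on $M$.

This inequality persists for every $g$ close to $f$ in the $C^1$ topology, with its own bundle $E^{cs}$. It implies that $G_n(g,\delta,Ce^{\vep n})=M$ for all $n$ and $\delta$. Proposition \ref{p:cover} then gives $h^*(g,r)\le q\vep$. As $\vep$ is arbitrary, \eqref{e:usc} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

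\bibitem{AAS} V. Ara\'ujo, A. Arbieto and L. Salgado, \emph{Dominated splittings for flows with singularities}, Nonlinearity 26 (2013); arXiv:1103.5637.

\bibitem{Bowen} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. 164 (1972), 323--331.

\bibitem{CY} Y. Cao and D. Yang, \emph{On Pesin's entropy formula for dominated splittings without mixed behavior}, J. Differential Equations 261 (2016); arXiv:1512.08541.

\bibitem{CT} V. Climenhaga and D. J. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016), 745--799.

\bibitem{DFPV} L. J. D\'iaz, T. Fisher, M. J. Pacifico and J. L. Vieitez, \emph{Entropy-expansiveness for partially hyperbolic diffeomorphisms}, Discrete Contin. Dyn. Syst. 32 (2012); arXiv:1010.0721.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

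\bibitem{HHW} H. Hu, Y. Hua and W. Wu, \emph{Unstable entropies and variational principle for partially hyperbolic diffeomorphisms}, Adv. Math. 321 (2017); arXiv:1710.02809.

\bibitem{HSX} Y. Hua, R. Saghin and Z. Xia, \emph{Topological entropy and partially hyperbolic diffeomorphisms}, Ergodic Theory Dynam. Systems 28 (2008), 843--862.

\bibitem{LVY} G. Liao, M. Viana and J. Yang, \emph{The entropy conjecture for diffeomorphisms away from tangencies}, J. Eur. Math. Soc. 15 (2013), 2043--2060.

\bibitem{MPP} C. A. Morales, M. J. Pacifico and E. R. Pujals, \emph{Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers}, Ann. of Math. 160 (2004), 375--432.

\bibitem{RSY} M. Rold\'an, R. Saghin and J. Yang, \emph{Entropy of partially hyperbolic flows with center dimension two}, arXiv:1811.01002.

\bibitem{Saghin} R. Saghin, \emph{Volume growth and entropy for $C^1$ partially hyperbolic diffeomorphisms}, Discrete Contin. Dyn. Syst. 34 (2014); arXiv:1202.1805.

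\bibitem{SX} R. Saghin and Z. Xia, \emph{The entropy conjecture for partially hyperbolic diffeomorphisms with 1-D center}, Topology Appl. 157 (2010), 29--34.

\bibitem{Schreiber} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998), 334--350.

\bibitem{SS} R. Sturman and J. Stark, \emph{Semi-uniform ergodic theorems and applications to forced systems}, Nonlinearity 13 (2000), 113--143.

\bibitem{YZ} D. Yang and Y. Zang, \emph{Volume growth and topological entropy of certain partially hyperbolic systems}, arXiv:2012.07569.

\end{thebibliography}

\end{document}
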